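\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\numberwithin{equation}{section}

\begin{document}

\title{Min-Max Widths, Isoperimetry and Eigenvalues -\\ Sharp Comparison under a Ricci Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The min-max widths of a closed Riemannian manifold form a non-linear analogue of its Laplace spectrum. Both sequences obey a Weyl law, which suggests that the $p$-th width, divided by the volume, should be comparable to $\sqrt{\lambda_p}$. We determine to what extent this holds uniformly under non-negative Ricci curvature. The first width is shown to be at most $2^{1-1/n}$ times the least area of a bisecting hypersurface, with a constant which is sharp in every dimension $n$. Consequently, the normalized first width is equivalent to the Cheeger constant and to $\sqrt{\lambda_1}$, with optimal constants which do \emph{not} depend on the dimension. A version under a negative curvature bound is also obtained. All higher widths are determined, up to dimensional constants, by a packing problem for balls. This sharpens the known upper bounds in terms of volume, and shows that the comparison with $\sqrt{\lambda_p}$ fails by a power of $p$ in every dimension $n\geq 11$.
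\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq2$ and volume $V$, and let $\mu=\Vol/V$. We write $P(E)$ for the perimeter of a Borel set $E$ divided by $V$, and $P(E;U)$ for the part of it inside an open set $U$. One way to quantify how hard it is to cut $M$ is through the isoperimetric profile and the Cheeger constant:
\[
\I(v):=\inf\{P(E)\,;\,\mu(E)=v\}~,\qquad h:=\inf_{0<v\leq 1/2}\I(v)/v~.
\]

A second way is to ask for a whole family of cuts which sweeps out $M$. Let $\mathcal C$ be the space of sets of finite perimeter, with the metric $\mu(E\triangle F)$, and let $\mathcal Z$ be its quotient under $E\mapsto M\setminus E$. A continuous map $\Phi:X\to\mathcal Z$ from a finite complex is a \emph{$p$-sweepout} if the class $\xi\in H^1(X;\Z_2)$ of the pulled-back double cover satisfies $\xi^p\neq0$. The normalized $p$-width is:
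\[
\W_p:=\inf_{\Phi}\ \sup_{x\in X}P(\Phi(x))~,
\]
the infimum being over all $p$-sweepouts. The numbers $\omega_p:=V\W_p$ form the \emph{volume spectrum} of $M$. They are the basic source of minimal hypersurfaces in Almgren--Pitts theory \cite{Pitts,MN}.

Gromov \cite{GromovSpectra} introduced the volume spectrum as a non-linear counterpart of the eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\ldots$ of the Laplacian. For a fixed metric the analogy is very accurate. By the classical Weyl law and that of Liokumovich--Marques--Neves \cite{LMN}, the ratio $\W_p/\sqrt{\lambda_p}$ converges as $p\to\infty$ to a constant depending only on $n$. This says nothing about any given $p$, however. A dumbbell with a thin neck has $h$ and $\lambda_1$ close to $0$, while a sweepout must still cross one of its two bells.

For $h$ and $\lambda_1$ themselves, non-negative Ricci curvature removes all discrepancies: $h$ and $\sqrt{\lambda_1}$ are then equivalent up to universal constants \cite{Cheeger,Buser,Ledoux}. In this work we address the corresponding problem for the widths. \emph{What is the size of $\W_p$ when $\Ric\geq0$, and is it governed by $\sqrt{\lambda_p}$?} We find that for $p=1$ the analogy holds with sharp dimension-free constants, that in general the size is given by a packing problem, and that for large $p$ the analogy breaks down.

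Throughout, $c_n,C_n$ denote positive constants depending only on $n$, whose values may change between occurrences.

\subsection{Main Results}

Every sweepout contains a set of measure $1/2$, so that $\W_1\geq\I(1/2)\geq h/2$ on any manifold. Our first theorem is a converse. It takes the form of an isoperimetric inequality whose constant is the width.

\begin{thm}\label{thm:1}
If $\Ric\geq0$, then:
\begin{equation}\label{eq:main}
\I(v)\geq \W_1\,v^{1-1/n}\qquad\forall v\in(0,1/2]~.
\end{equation}
In particular:
\begin{equation}\label{eq:two}
\I(1/2)\leq\W_1\leq2^{1-1/n}\,\I(1/2)~,
\end{equation}
and for every $p\geq1$:
\begin{equation}\label{eq:allp}
\W_p\leq 2^{-1/n}\,p\,h\leq 2p\sqrt{\lambda_1}~.
\end{equation}
\end{thm}

Combining this with the sharp Buser inequality $\lambda_1\leq\frac{\pi^2}{4}h^2$, proved for $\Ric\geq0$ by Lai and Sun \cite{LaiSun}, we obtain at once:

\begin{cor}\label{cor:gap}
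If $\Ric\geq0$, then $\frac1\pi\sqrt{\lambda_1}\leq\W_1\leq2\sqrt{\lambda_1}$.
\end{cor}

Negative curvature may be allowed if it is small at the scale on which $\mu$ concentrates. We measure this scale by:
\[
D:=\sup\Big\{\int d(x,A)\,d\mu(x)\;;\;\mu(A)\geq1/2\Big\}~.
\]

\begin{thm}\label{thm:2}
If $\Ric\geq-\kappa g$ with $\kappa\geq0$, then $\W_1\leq2\,\I(1/2)+2\kappa D$. If moreover $\kappa D^2\leq1/32$, then $\I(1/2)\leq\W_1\leq4\,\I(1/2)$.
\end{thm}

To describe the higher widths, define:
\[
\Pi_p:=\sup\ \sum_i\frac{\mu(B(x_i,r_i))}{r_i}~,
\]
where the supremum is over all families of at most $p$ pairwise disjoint open balls.

\begin{thm}\label{thm:3}
If $\Ric\geq0$, then $c_n\Pi_p\leq\W_p\leq4n\,3^{n-1}\,\Pi_p$ for every $p\geq1$.
\end{thm}

No lower bound on the volume of balls is assumed here. It is precisely for collapsed manifolds that $\Pi_p$ may be much larger than $\sqrt{\lambda_p}$.

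\begin{thm}\label{thm:4}
Let $n\geq11$, and set:
\[
\theta_n:=1-\frac{4}{1+\sqrt{2\lfloor (n-1)/2\rfloor}}>0~.
\]
For every $p\geq2$ there exists a closed $n$-manifold with $\Ric\geq0$ and:
\[
\W_p\geq c_n\,p^{\theta_n}\sqrt{\lambda_p}~.
\]
\end{thm}

\subsection{Optimality}

The inequality (\ref{eq:main}) is sharp for every $n$ and $v$, and the first inequality in (\ref{eq:allp}) is sharp for every $n$ and $p$. Moreover, for each $p$:
\begin{equation}\label{eq:sup}
\sup\ \frac{\W_p}{\sqrt{\lambda_p}}=2p~,
\end{equation}
where the supremum is over closed manifolds of all dimensions with $\Ric\geq0$. All three claims are verified in Section \ref{sec:sharp} using thin cones. The lower bounds in (\ref{eq:two}) and Corollary \ref{cor:gap} are attained by the product of a circle of length $L$ with a small flat torus, for which $\W_1=\I(1/2)=2/L$ and $\sqrt{\lambda_1}=2\pi/L$.

A lower bound on the curvature alone does not suffice in the second part of Theorem \ref{thm:2}. Two round spheres of radius $R$ joined by a neck of unit size have $\Ric\geq-C_ng$, yet $\W_1/\I(1/2)\to\infty$ as $R\to\infty$.

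In a fixed dimension, $\Ric\geq0$ implies $\lambda_p\geq c_np^{2/n}\lambda_1$, by the diameter estimates of Gromov and Cheng (see \cite{HKP}). Hence (\ref{eq:allp}) gives $\W_p\leq C_np^{1-1/n}\sqrt{\lambda_p}$. The optimal exponent in Theorem \ref{thm:4} therefore lies between $\theta_n$ and $1-1/n$, and both bounds tend to $1$ with $n$. We have not determined its exact value.

\subsection{Previously Known Results}

For a fixed metric, the growth rate $p^{1/n}$ of the widths was found by Gromov \cite{GromovSpectra} and Guth \cite{GuthMinimax}, and the exact asymptotics in \cite{LMN}. The use of isoperimetric inequalities to bound the width from below is classical; see for instance the appendix to \cite{GuthWidth}. Widths of fiber bundles are studied by Chen and Gaspar \cite{ChenGaspar}.

Uniform upper bounds under $\Ric\geq0$ are due to Sabourau \cite{Sabourau} and to Glynn-Adey and Liokumovich \cite{GL}. The latter authors proved that:
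\begin{equation}\label{eq:GL}
\omega_p\leq C_n\,p^{1/n}V^{1-1/n}~.
\end{equation}
To our knowledge this is the best general bound available. It can be off by an arbitrarily large factor, already for thin flat tori. Theorem \ref{thm:3} implies (\ref{eq:GL}) (see Section \ref{sec:app}), and has the correct order for every manifold and every $p$. For $p=1$, sweeping out by distance spheres gives $\W_1\leq C_n/\diam(M)$, and hence an equivalence with $h$ whose constants depend on the dimension. Theorem \ref{thm:1} removes this dependence and identifies the best constant.

Our proofs of Theorems \ref{thm:1} and \ref{thm:2} apply the Heintze--Karcher comparison \cite{HK} to the boundary of an isoperimetric minimizer, a method introduced by Gromov \cite{GromovLevy}. From E.~Milman \cite{Milman} we take the technique of using it on both sides of the boundary, so that one side controls the mean curvature, with concentration compensating for negative curvature. The closest earlier estimate is \cite[Lemma 2.2]{LaiSun}. It is the dimension-free form of our Proposition \ref{prop:affine}, and is used there to build a test function for $\lambda_1$. We need its sharp $n$-dimensional form, and we use the parallel hypersurfaces as a sweepout. Area bounds for parallel families play a similar role in the work of Ros \cite{Ros} and Marques--Neves \cite{MNWillmore} on the Willmore energy.

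The proof of Theorem \ref{thm:3} follows the covering scheme of \cite{GuthMinimax,GL}, except that the balls are chosen to have equal ratio of volume to radius, rather than equal volume. The metrics in Theorem \ref{thm:4} are variants of those of Pan--Wei \cite{PanWei} and Pan \cite{Pan}. The fact that spaces of this kind have unusually many small eigenvalues was discovered by Dai, Honda, Pan and Wei \cite{DHPW}.

\subsection{Organization}

Section \ref{sec:prelim} collects the facts we need on minimizers and sweepouts. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:1} and \ref{sec:2}, and the sharpness claims in Section \ref{sec:sharp}. Sections \ref{sec:3} and \ref{sec:4} contain the proofs of Theorems \ref{thm:3} and \ref{thm:4}. Some applications and remarks follow in Sections \ref{sec:app} and \ref{sec:end}.

\section{Geometric Preliminaries}\label{sec:prelim}

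\subsection{Isoperimetric Minimizers}

We use the following standard facts (see \cite{GromovLevy,Morgan} and \cite[Section 2]{Milman}). For each $v\in(0,1)$ there is an open set $A$ with $\mu(A)=v$ and $P(A)=\I(v)$. Outside a closed set of Hausdorff dimension at most $n-8$, its boundary is a smooth hypersurface $S$ of constant mean curvature $H$. Here $H$ is the sum of the principal curvatures for the outer normal $\nu$, and is positive for small balls. The measure $\sigma:=\mathcal H^{n-1}|_S/V$ has total mass $\I(v)$. Finally, for any point of $M\setminus\partial A$, every nearest point of $\partial A$ lies in $S$.

\subsection{The Heintze--Karcher Comparison}\label{sub:HK}

Let $\rho$ be the signed distance to $\partial A$, negative in $A$. For $x\in S$, let $\tau_\pm(x)>0$ be the last time at which the geodesic $\exp_x(\pm t\nu)$ minimizes the distance to $\partial A$. Let $J_\pm(x,t)$ be the Jacobian of the normal exponential map for $0\leq t<\tau_\pm(x)$, and set $J_\pm(x,t)=0$ for $t\geq\tau_\pm(x)$. These geodesic segments cover $M$ exactly once up to a null set. The law of $\rho$ under $\mu$ therefore has the density:
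\[
m(\pm t)=\int_SJ_\pm(x,t)\,d\sigma(x)~,\qquad t>0~.
\]
If $\Ric\geq-\kappa g$, the Riccati equation shows \cite{HK} that on $[0,\tau_\pm(x))$ the function $J=J_\pm(x,\cdot)$ satisfies:
\begin{equation}\label{eq:ric}
J(0)=1~,\qquad J'(0)=\pm H~,\qquad(\log J)''+\frac{((\log J)')^2}{n-1}\leq\kappa~.
\end{equation}

Since $|\nabla\rho|=1$ almost everywhere, the coarea formula gives $P(\{\rho<t\})=m(t)$ for almost every $t$. The level sets of $\rho$ are null, so $t\mapsto\{\rho<t\}$ is continuous in measure. Lower semi-continuity of the perimeter then yields:
\begin{equation}\label{eq:lsc}
\sup_{t\in\R}P(\{\rho<t\})\leq\|m\|_{L^\infty}~.
\end{equation}

\subsection{Sweepouts}

The next two lemmas are the standard devices of Gromov and Guth \cite{GromovSpectra,GuthMinimax} for bounding widths from above and from below. We include the short proofs.

\begin{lem}\label{lem:up}
Let $\varphi:M\to\R$ be a bounded Borel function with null level sets, and let $E_t=\{\varphi<t\}$. Then:
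\[
\W_p\leq\sup_{t_1,\ldots,t_p}P(E_{t_1}\triangle\cdots\triangle E_{t_p})\leq p\,\sup_tP(E_t)~.
\]
\end{lem}
\begin{proof}
For $a\in S^p$, let $F_a=\{\sum_{j=0}^pa_j\varphi^j<0\}$. The polynomial has finitely many roots, so the sum vanishes only on a null set. Hence $a\mapsto F_a$ is continuous in measure, and $F_{-a}=M\setminus F_a$ up to a null set. Up to complementation, $F_a$ is the symmetric difference of the sets $E_t$ over the roots $t$ of odd multiplicity. There are at most $p$ of these, and we may add values of $t$ with $E_t=\emptyset$. If the middle term is finite, we thus obtain a map $\R P^p\to\mathcal Z$ whose pulled-back double cover is $S^p$, and this is a $p$-sweepout.
\end{proof}

\begin{lem}\label{lem:low}
If $U_1,\ldots,U_k$ are disjoint open sets and $k\leq p$, then:
\[
\W_p\geq\sum_{i=1}^k\inf\big\{P(E;U_i)\;;\;\mu(E\cap U_i)=\mu(U_i)/2\big\}~.
\]
\end{lem}
\begin{proof}
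Given a $p$-sweepout, let $L\to X$ be the line bundle associated to its double cover. The numbers $\mu(E\cap U_i)-\mu(U_i)/2$ change sign under complementation, so they define a section of $L^{\oplus k}$. The top Stiefel--Whitney class of this bundle is $\xi^k\neq0$, so the section has a zero. Thus one member of the sweepout bisects every $U_i$.
\end{proof}

\begin{rem}\label{rem:mass}
In Almgren--Pitts theory one usually requires in addition that the perimeter in balls of radius $r$ tend to $0$ with $r$, uniformly over the sweepout \cite{MN}. All of our results hold for either definition, since the sweepouts we construct have this property.

Indeed, (\ref{eq:ric}) gives $(\log J)'\leq C:=|H|+\kappa\,\diam(M)$. Moving back along the normal geodesics, we see that $P(\{\rho<t\};B(y,r))$ is at most $e^{Cr}\sigma(B(y,2r))$ if $|t|\leq r$, and at most $e^{Cr}\mu(B(y,2r))/r$ if $|t|>r$. This holds for almost every $t$, which suffices by semi-continuity. For the balls used in Section \ref{sec:3}, Bishop's comparison similarly gives $P(B(x,t);B(y,r))\leq C_nr^{n-1}/V$.
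\end{rem}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

Set $q:=n/(n-1)$. Let $A$ be a minimizer of measure $v$, write $b:=\I(v)$, and keep the notation of Subsection \ref{sub:HK}. We bound the area of a parallel hypersurface in terms of the measure it encloses.

\begin{prop}\label{prop:affine}
Assume that $\Ric\geq0$, and let $\ell(u):=b^q+qHb^{q-1}(u-v)$. Then:
\[
m(t)^q\leq\ell\big(\mu\{\rho<t\}\big)\qquad\forall t\neq0~.
\]
In particular, $\ell\geq0$ on $[0,1]$.
\end{prop}
\begin{proof}
Fix $x\in S$ and a sign, and let $J=J_\pm(x,\cdot)$ and $\tau=\tau_\pm(x)$. By (\ref{eq:ric}), the function $y=J^{1/(n-1)}$ is concave on $[0,\tau)$, so $y'\leq\pm H/(n-1)$ there. Since $J^q=y^n$, we get $(J^q)'=nJy'\leq\pm qHJ$, and therefore:
\begin{equation}\label{eq:ray}
J(t)^q\leq1\pm qH\int_0^tJ(s)\,ds
\end{equation}
for $t<\tau$. Letting $t\uparrow\tau$ shows that the right-hand side is non-negative at $\tau$. From then on it is constant, while the left-hand side vanishes. Hence (\ref{eq:ray}) holds for all $t\geq0$.

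We now average (\ref{eq:ray}) with respect to the probability measure $\sigma/b$. By Jensen's inequality:
\[
\Big(\frac{m(\pm t)}{b}\Big)^q\leq1\pm\frac{qH}{b}\int_0^tm(\pm s)\,ds
=1+\frac{qH}{b}\big(\mu\{\rho<\pm t\}-v\big)~.
\]
This is the first claim. Taking $t>\diam(M)$ gives $\ell(0)\geq0$ and $\ell(1)\geq0$.
\end{proof}

The mean curvature can now be eliminated. Let $v\leq1/2$. Since $\ell$ is affine and non-negative:
\[
b^q=\ell(v)=(1-v)\ell(0)+v\,\ell(1)\geq v\max_{[0,1]}\ell~.
\]
Hence $\|m\|_{L^\infty}\leq b\,v^{-1/q}$. By (\ref{eq:lsc}) and Lemma \ref{lem:up} with $\varphi=\rho$:
\begin{equation}\label{eq:pv}
\W_p\leq p\,\frac{\I(v)}{v^{1-1/n}}\qquad\forall v\in(0,1/2]~,\quad\forall p\geq1~.
\end{equation}
The case $p=1$ is (\ref{eq:main}). Taking $v=1/2$ gives the upper bound in (\ref{eq:two}), and the lower bound is Lemma \ref{lem:low} with $U_1=M$. Finally, the right-hand side of (\ref{eq:pv}) is at most $2^{-1/n}p\,\I(v)/v$. Taking the infimum over $v$ and using Cheeger's inequality $h\leq2\sqrt{\lambda_1}$ \cite{Cheeger}, we obtain (\ref{eq:allp}). \qed

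\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

Let $A$ be a minimizer of measure $1/2$, and let $b:=\I(1/2)$. By (\ref{eq:ric}), $J_\pm'\leq(\pm H+\kappa t)J_\pm$ up to the time $\tau_\pm$. We integrate this, extend it beyond $\tau_\pm$ exactly as for (\ref{eq:ray}), and then integrate over $S$. The result is:
\[
0\leq m(\pm t)\leq b\pm H\int_0^tm(\pm s)\,ds+\kappa\int_0^ts\,m(\pm s)\,ds\qquad\forall t>0~.
\]
Both $A$ and its complement have measure $1/2$, so:
\[
\int_0^\infty m(\pm s)\,ds=\frac12~,\qquad\int_0^\infty s\,m(\pm s)\,ds\leq D~.
\]
Letting $t\to\infty$ with each choice of sign gives $|H|/2\leq b+\kappa D$. Substituting back, we find:
\[
\|m\|_{L^\infty}\leq w:=2b+2\kappa D~.
\]
The first assertion follows from (\ref{eq:lsc}) and Lemma \ref{lem:up}.

The bound on $m$ also shows that $\mu\{\rho>t\}\geq1/2-wt$ for $t\geq0$. Integrating over $t\in[0,1/(2w)]$ gives $D\geq1/(8w)$, that is:
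\begin{equation}\label{eq:bD}
b\geq\frac1{16D}-\kappa D~.
\end{equation}
If $\kappa D^2\leq1/32$, then $b\geq1/(32D)\geq\kappa D$, and hence $w\leq4b$. \qed

\section{Sharpness of the Constants}\label{sec:sharp}

Fix $n$, $p$ and a small $\delta>0$. For $\eps>0$, consider the convex body:
\[
\{(x,y)\in[0,1+3\delta]\times\R^n\;;\;|y|\leq\eps\min(x,1)\}~.
\]
Rounding off its apex and its two edges at scale $\eps^2$, we obtain a smooth convex hypersurface $M_\eps\subset\R^{n+1}$, which has non-negative sectional curvature. Put $Z:=1/n+3\delta$. As $\eps\to0$, the law of $x$ under $\mu$ converges to the measure with density $\min(x,1)^{n-1}/Z$ on $[0,1+3\delta]$. For $t\in(0,1)$ we have $P(\{x<t\})\to t^{n-1}/Z$. Thus if $nZ<2$:
\begin{equation}\label{eq:s1}
\limsup_{\eps\to0}\I(v)\leq\frac{(nZv)^{1-1/n}}{Z}\qquad\forall v\in(0,1/2]~.
\end{equation}

Next, divide $(1+\delta,1+2\delta)$ into $p$ equal open intervals $T_i$. The part $U_i$ of $M_\eps$ over $T_i$ is a round cylinder of radius $\eps$. Identifying it with $T_i\times S^{n-1}$, we have, in the sense of measures:
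\[
P(E;U_i)=\frac{1+o(1)}{Z\,|S^{n-1}|}\int_{T_i\times S^{n-1}}\sqrt{|\partial_x1_E|^2+\eps^{-2}|\nabla_{S^{n-1}}1_E|^2}~.
\]
Consider sets which bisect $U_i$ and for which this quantity stays bounded as $\eps\to0$. By compactness in $BV$, a subsequence of their indicators converges in $L^1$ to the indicator of a bisecting set which depends only on $x$. This limit has at least one jump in $T_i$. By lower semi-continuity, the lower limit of $P(E;U_i)$ is at least $1/Z$. Lemma \ref{lem:low} now gives:
\begin{equation}\label{eq:s2}
\liminf_{\eps\to0}\W_p\geq p/Z~.
\end{equation}
Since $nZ\to1$ as $\delta\to0$, (\ref{eq:s1}) and (\ref{eq:s2}) show that (\ref{eq:pv}) is sharp for all $n$, $p$ and $v$. Since $h\leq2\I(1/2)$, so is the first inequality in (\ref{eq:allp}).

Finally, apply the min-max principle to functions of $x$ which are compactly supported in $(0,1)$. This bounds $\limsup_{\eps\to0}\lambda_p$ by the $(p+1)$-th radial Dirichlet eigenvalue of the unit ball in $\R^n$. That eigenvalue is $j_{n/2-1,p+1}^2$, where $j_{\alpha,k}$ is the $k$-th positive zero of the Bessel function of order $\alpha$. Hence the supremum of $\W_p/\sqrt{\lambda_p}$ in dimension $n$ is at least $pn/j_{n/2-1,p+1}$. For fixed $k$ one has $j_{\alpha,k}/\alpha\to1$ as $\alpha\to\infty$, so this lower bound tends to $2p$. Together with (\ref{eq:allp}), this proves (\ref{eq:sup}).

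\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

Write $\psi(x,r):=\mu(B(x,r))/r$. This is a continuous function which tends to $0$ as $r\to0$ and as $r\to\infty$, uniformly in $x$. In particular $0<\Pi_p<\infty$.

\subsection{Lower Bound}

Buser's relative isoperimetric inequality \cite[Section 5]{Buser} states that when $\Ric\geq0$, every ball $B=B(x,r)$ and every set $E$ satisfy:
\[
\min\big(\mu(B\cap E),\mu(B\setminus E)\big)\leq C_n\,r\,P(E;B)~.
\]
A set which bisects $B$ therefore has $P(E;B)\geq c_n\psi(x,r)$, and Lemma \ref{lem:low} gives $\W_p\geq c_n\Pi_p$.

\subsection{Upper Bound}

By the Bishop--Gromov theorem, $\mu(B(x,r))/r^n$ is non-increasing in $r$. Hence:
\begin{equation}\label{eq:BG}
P(B(x,r))\leq n\,\psi(x,r)~,\qquad\psi(x,sr)\leq s^{n-1}\psi(x,r)\quad\forall s\geq1~.
\end{equation}
Set $a:=2\Pi_p/p$. Suppose first that some $x$ satisfies $\psi(x,r)<a$ for all $r$. Then Lemma \ref{lem:up} with $\varphi=d(x,\cdot)$ gives $\W_p\leq pna=2n\Pi_p$, and we are done.

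Otherwise, for each $x$ let $r(x)>0$ be the smallest radius with $\psi(x,r(x))=a$. By this choice and (\ref{eq:BG}):
\begin{equation}\label{eq:spheres}
P(B(x,t))\leq n\,3^{n-1}a\qquad\forall t\leq3r(x)~.
\end{equation}
By compactness and Vitali's covering lemma, there are disjoint balls $B(x_i,r_i)$ with $r_i=r(x_i)$, $i=1,\ldots,N$, such that the balls $G_i:=B(x_i,3r_i)$ cover $M$. We must have $N<p$, since $p$ of the disjoint balls would give $\Pi_p\geq pa=2\Pi_p$.

For $y\in M$, let $i$ be the first index with $y\in G_i$, and set $\varphi(y):=i+d(y,x_i)/(3r_i)$. The level sets of $\varphi$ are null. Each sublevel set has the form:
\[
E_t=G_1\cup\cdots\cup G_{i-1}\cup B(x_i,s)~,\qquad0\leq s\leq3r_i~.
\]
Thus $E_{t_1}\triangle\cdots\triangle E_{t_p}$ is a Boolean combination of $G_1,\ldots,G_N$ and at most $p$ further balls, all of which satisfy (\ref{eq:spheres}). Its essential boundary is contained in the union of theirs, so its perimeter is at most $(N+p)\,n\,3^{n-1}a$. By Lemma \ref{lem:up}:
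\[
\W_p\leq2p\,n\,3^{n-1}a=4n\,3^{n-1}\Pi_p~.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:4}}\label{sec:4}

In our examples a definite part of the volume lies in a tube of thickness $1/p$, which makes $\W_p$ of order $p$. Near one end of the tube, in a region of little volume, a circle factor becomes long and produces many small eigenvalues.

\subsection{The Metrics}

Assume first that $n$ is odd. Let $k:=n-2\geq9$, and define $\gamma>1$ by $4\gamma(\gamma+1)=k$. Then:
\begin{equation}\label{eq:gamma}
\theta_n=1-\frac{2}{1+\gamma}~,\qquad\frac k2\geq3\gamma\geq1+\gamma~.
\end{equation}
Let $\eps:=p^{-2}$. On $(0,\pi/2)\times S^k\times(\R/2\pi\Z)$, consider the metric $dr^2+f(r)^2g_{S^k}+u(r)^2d\vartheta^2$, where:
\[
f:=\sin r\,\Big(1+\frac{\sin^2r}{\eps^2}\Big)^{-1/4}~,\qquad
u:=\cos r\,\Big(\frac{1+\eps^2}{\eps^2+\sin^2r}\Big)^{\gamma/2}~.
\]
About $r=0$, the function $f$ is odd with $f'(0)=1$, and $u$ is even. About $r=\pi/2$, the function $u$ is odd with $u'(\pi/2)=-1$, and $f$ is even. The metric therefore extends smoothly to $S^n$.

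Put $Q:=\sin^2r/(\eps^2+\sin^2r)\in(0,1)$ and $Y:=Q\cot^2r$. Then $Q'=2Q(1-Q)\cot r$, and:
\[
\frac{f'}f=\Big(1-\frac Q2\Big)\cot r~,\qquad\frac{u'}u=-\tan r-\gamma Q\cot r~.
\]
It follows that $0\leq f'\leq1$, and that:
\begin{align*}
-\frac{f''}f&=1-\frac Q2+\Big(\frac32-\frac{5Q}4\Big)Y\ \geq\ \frac12+\frac Y4~,\\
\frac{u''}u&=-1+3\gamma Q+\gamma\big((2+\gamma)Q-1\big)Y\ \leq\ 3\gamma+\gamma(1+\gamma)Y~,\\
-\frac{f'u'}{fu}&=\Big(1-\frac Q2\Big)(1+\gamma Y)\ \geq\ \frac{1+\gamma Y}2~.
\end{align*}
The eigenvalues of the Ricci tensor of this doubly warped product are:
\[
-k\frac{f''}f-\frac{u''}u~,\qquad-\frac{u''}u-k\frac{f'u'}{fu}~,\qquad
-\frac{f''}f+(k-1)\frac{1-(f')^2}{f^2}-\frac{f'u'}{fu}~.
\]
All three are non-negative, by the choice of $\gamma$ and (\ref{eq:gamma}).

Since $k$ is odd, we may view $S^k$ as the unit sphere of $\mathbb C^{(k+1)/2}$. The map $(r,z,\vartheta)\mapsto(r,e^{2\pi i/p}z,\vartheta+2\pi/p)$ generates a free isometric action of $\Z_p$ on $S^n$. We take $M$ to be the quotient.

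\subsection{The Width Is Large}

The law of $r$ under $\mu$ has density proportional to:
\begin{equation}\label{eq:dens}
\sin^kr\,(\eps^2+\sin^2r)^{-k/4-\gamma/2}\cos r~.
\end{equation}
This function is at most $1$, since $\gamma\leq k/2$, and it is at least $c_n$ on $[1/2,1]$. The normalized density is therefore at least $c_n$ on $[1/2,1]$.

Every point of $M$ has a representative with $\vartheta\in[0,2\pi/p)$. Also $f\leq\sqrt\eps=1/p$, and $u\leq C_n$ on $[1/2,1]$. Hence each level set $\{r=r_0\}$ with $r_0\in[1/2,1]$ has diameter at most $C_n/p$. A ball of radius $R:=(C_n+1)/p$ centered on this level set contains $\{|r-r_0|<1/p\}$, so it has measure at least $c_n/p$. Balls whose centers have values of $r$ at least $2R$ apart are disjoint. We can thus find between $c_np$ and $p$ disjoint balls of this kind, each contributing at least $c_n$ to $\Pi_p$. By Theorem \ref{thm:3}:
\begin{equation}\label{eq:big}
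\W_p\geq c_n\,p~.
\end{equation}

\subsection{The Eigenvalue Is Small}

Let $s:=\frac12p^{-2/(1+\gamma)}$ and $L:=2\pi/(p(p+1))$. Fix a non-zero $\chi\in C_c^\infty(0,1)$. For $j=0,\ldots,p$ and $\vartheta\in[0,2\pi/p)$, set:
\[
\phi_j:=\chi(r/s-1)\,\chi(\vartheta/L-j)~,
\]
and extend periodically in $\vartheta$. These are $p+1$ smooth functions on $M$ with disjoint supports.

We have $\eps\leq2s\leq1$, so $u\geq c_ns^{-\gamma}$ on $[s,2s]$. By the choice of $s$:
\[
|\nabla\phi_j|^2\leq C_n\big(s^{-2}+s^{2\gamma}p^4\big)\leq C_ns^{-2}~.
\]
The density (\ref{eq:dens}) varies by a factor of at most $C_n$ on $[s,2s]$. Hence each $\phi_j$ has Rayleigh quotient at most $C_ns^{-2}$, and:
\[
\sqrt{\lambda_p}\leq C_n\,p^{2/(1+\gamma)}~.
\]
Together with (\ref{eq:big}) and (\ref{eq:gamma}), this proves the theorem for odd $n$.

For even $n$, take the product of the $(n-1)$-dimensional example with a circle of length $1/p$. Both estimates go through unchanged, and $\theta_n=\theta_{n-1}$. \qed

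\section{Applications}\label{sec:app}

In this section we assume that $\Ric_g\geq0$.

\subsection{Minimal Hypersurfaces and Concentration}

For $n\geq3$, the theorem of Almgren--Pitts and Schoen--Simon \cite{Pitts,SS} provides a closed minimal hypersurface of area at most $\omega_1$, which is smooth and embedded outside a set of dimension at most $n-8$. By Theorem \ref{thm:1} and Remark \ref{rem:mass}, $M$ therefore contains such a hypersurface $\Sigma$ with:
\[
\mathcal H^{n-1}(\Sigma)\leq2^{-1/n}\,hV\leq2V\sqrt{\lambda_1}~.
\]
Equivalently, if every such hypersurface has area at least $\alpha V$, then $\lambda_1\geq\alpha^2/4$.

The width also determines the concentration scale. If $\mu(A)\geq1/2$, the coarea formula gives $\int d(x,A)\,d\mu\leq1/(2h)$. Combining this with (\ref{eq:allp}) and (\ref{eq:bD}):
\[
\frac1{16D}\leq\W_1\leq\frac1{2D}~.
\]
This adds the width to the quantities which E.~Milman \cite{MilmanRole} showed to be equivalent under non-negative curvature.

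\subsection{Comparison of Metrics}

Unlike $h$ and $\lambda_1$, the width $\omega_1$ is monotone in the metric. Let $g'\leq g$ be any Riemannian metric on $M$, with no assumption on its curvature. Then:
\[
\Vol(g)\,h(g)\geq2^{1/n}\omega_1(g)\geq2^{1/n}\omega_1(g')\geq2^{1/n-1}\,\Vol(g')\,h(g')~.
\]

\subsection{The Width--Volume Inequality}

Let $\beta_n$ be the volume of the Euclidean unit ball. Bishop's inequality gives $\psi(x,r)\leq(\beta_n/V)^{1/n}\mu(B(x,r))^{1-1/n}$. Summing over $p$ disjoint balls and using H\"older's inequality, we get $\Pi_p\leq(\beta_np/V)^{1/n}$. Thus Theorem \ref{thm:3} contains (\ref{eq:GL}).

\section{Concluding Remarks}\label{sec:end}

\subsection{The Best Constant in a Fixed Dimension}

The constant $2$ in Corollary \ref{cor:gap} is optimal over all dimensions. In dimension $n$, our proofs place the best constant between $n/j_{n/2-1,2}$ and $2^{1-1/n}$. Thin cones suggest the value $n/j_{n/2,1}$, but we have not proved this.

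\subsection{Low Dimensions}

The restriction $n\geq11$ in Theorem \ref{thm:4} comes from the requirement $\gamma>1$, and we have not tried to optimize it. We do not know the smallest dimension in which $\W_p/\sqrt{\lambda_p}$ is unbounded under non-negative Ricci curvature.

\end{document}
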